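# Stark Ladders with Zener Tunneling in DC–AC Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Any finite number $N$ of bands of a one dimensional crystal, coupled with arbitrary strength and driven by an arbitrary AC field, form exactly $N$ ladders of exponentially localized quasienergy states for almost every value of the DC field. At nearby rational matching ratios $p/q$ these become fractional Stark ladders whose subbands are exponentially narrow in $q$. The proof uses no small parameter.

PACS: 72.10.Bg, 72.15.Rn, 73.20.Dx

A constant electric field turns a Bloch band into a ladder of equally spaced, localized levels [1]. If finitely many bands are kept and Zener tunneling between them is allowed, there is still one ladder per band [2]. With infinitely many bands the spectrum becomes continuous [3].

When an AC field is added, the behavior depends on the *matching ratio* of the Bloch frequency to the AC frequency. For one band the problem is solvable, and the electron stays localized at typical irrational ratios [4]. At a rational ratio $p/q$, Zhao, Jahnke and Niu [5] found that the band splits into $q$ narrow, equally spaced subbands. This dynamic fractional Stark ladder was later seen in an optical lattice [6]. Its spacing follows from symmetry and persists beyond one band [7]. The narrowness and the localization, however, were derived by neglecting Zener tunneling.

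Rigorous results for coupled bands are of three kinds. For particular two-band electric quantum walks, localization at almost every field [8] and exponential narrowing at rational fields [9] are known. For general quasiperiodic unitary systems, the equivalent of localization, called reducibility, holds for almost all parameters in nondegenerate families close to constant systems [10]. Far from that regime, reducible systems are dense [11], and systems without ballistic drift are almost reducible [12]. Neither of these last two properties implies that a given system is localized. Coupled bands can in fact drift ballistically at an irrational ratio [13].

In this paper we prove complete localization for every crystal with finitely many bands, every AC drive, and almost every DC field. We also bound the widths and locate the positions of the neighboring fractional ladders. A sum rule over the DC field will first exclude ballistic drift. We then pass from the absence of drift to a complete set of localized states.

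We set $\hbar$ and the lattice constant to unity and consider, in the space of $N$ bands,

$$H(t)=H_0(t)-xF(t),\qquad F(t)=F_0+F_1(t). \tag{1}$$

Here $F_1$ has period $T=2\pi/\Omega$ and zero mean. The Hermitian operator $H_0$ commutes with the lattice translation $S$, and may be static or $T$-periodic. All time dependence is piecewise continuous. In a Wannier basis $|m,j\rangle$, $j=1,\dots,N$, we assume

$$x|m,j\rangle=(m+\xi_j)|m,j\rangle,\qquad \|\langle m|H_0(t)|m'\rangle\|\le Ce^{-h_0|m-m'|}, \tag{2}$$

with $0\le\xi_j<1$ and $h_0>0$. Matrix elements between cells are $N\times N$ matrices. The letter $C$ denotes constants that may depend on the system and on chosen decay rates, but not on times, positions or box sizes.

No interband dipole element is dropped in (2). In an analytic Bloch frame the projected position is $i\partial_k$ plus a periodic Hermitian matrix. Floquet's theorem for this differential operator in $k$ gives an analytic, periodic, unitary change of frame that makes the matrix constant and diagonal.

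The periodic gauge transformation $\exp[ix\int_0^tF_1]$ brings (1) to the form $K(t)-F_0x$. The operator $K$ commutes with $S$ and does not depend on $F_0$. Its matrix elements differ from those of $H_0$ only by phases. Let $U(t,s)$ be the propagator in this gauge, and put $U=U(T,0)$ and $\alpha=F_0T$. The matching ratio is $\alpha/2\pi$, the spectrum of $U$ consists of the numbers $e^{-i\epsilon T}$ with $\epsilon$ a quasienergy, and

$$US=e^{i\alpha}SU. \tag{3}$$

Let $X$ be the cell number, which acts as $i\partial_k$ on $\hat\psi(k)=\sum_m\psi(m)e^{-imk}$. By (3), $A=e^{-i\alpha X}U$ commutes with $S$, so it is multiplication by a matrix $A(k)$. This matrix is unitary for real $k$, analytic for $|{\rm Im}\,k|<h_0$, and smooth in $\alpha$. Iteration gives

$$U^n=e^{in\alpha X}A_n,\qquad A_n(k)=A(k+(n-1)\alpha)\cdots A(k+\alpha)A(k). \tag{4}$$

If $\alpha=2\pi p/q$ in lowest terms, then $U^q=A_q$. By (3), the spectrum of $U$ is invariant under rotation by $2\pi/q$. Writing the eigenvalues of $A_q(k)$ as $e^{-iqTE_j(k)}$, we obtain

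$$\epsilon_{jn}(k)=E_j(k)+n\Omega/q\qquad(n={\rm integer}). \tag{5}$$

For $N=1$ the factors in (4) commute, and (5) is the fractional ladder of [5]. For $N>1$ the product has in general no closed form, and a different approach is needed.

We begin with the sum rule. Let $J$ project on the box $|m|\le L$ and $\Pi$ on the half line $m<0$. Let $U_L(t)$ be the propagator of the Hamiltonian restricted to the box, extended by the identity outside, and put $U_L=U_L(T)$. As an auxiliary device, fill all levels of the box having $m<0$ with free fermions, and call this state $\Psi_0$. Let $D$ be their total position minus its initial value. Then $D\Psi_0=0$, and on the orthogonal complement of $\Psi_0$,

$$D\ge\Delta\equiv1-\max_j\xi_j+\min_j\xi_j>0 .$$

Let $\Psi(t)$ evolve from $\Psi_0$ under $\hat K(t)-F_0D$, where $\hat K$ is the many-fermion form of $K$. The return amplitude $\tau=\langle\Psi_0|\Psi(t)\rangle$ is an entire function of $F_0$. For real $F_0$, its modulus is that of the determinant of $\Pi U_L(t)\Pi$ on the filled levels. For ${\rm Im}\,F_0\ge0$ the evolution is a contraction, since $D\ge0$, and so $|\tau|\le1$.

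The part of $\hat K\Psi_0$ orthogonal to $\Psi_0$ consists of single particle–hole pairs. Its norm is therefore at most the Hilbert–Schmidt norm of $(1-\Pi)K\Pi$, which is bounded by $g$, where

$$g^2=\sup_t\sum_{m\ge1}m\,\|\langle m|H_0(t)|0\rangle\|_{\rm HS}^2 . \tag{6}$$

Take $F_0=i\Gamma$ with $\Gamma>0$, and write $\Psi=\tau\Psi_0+\Phi$. The equations of motion give

$$\frac{d}{dt}\|\Phi\|\le-\Gamma\Delta\|\Phi\|+g,\qquad \frac{d}{dt}|\tau|\ge-g\|\Phi\| .$$

Hence $\|\Phi\|\le g/(\Gamma\Delta)$ and $|\tau(i\Gamma)|\ge1-g^2t/(\Gamma\Delta)$. Since $\tau$ is bounded and analytic in the upper half plane, $\ln|\tau(i\Gamma)|$ is at most the Poisson integral of $\ln|\tau|$ along the real axis. For large $\Gamma$ this reads

$$\int_{-\infty}^{\infty}\frac{\Gamma^2\,dF_0}{\Gamma^2+F_0^2}\,\ln\frac1{|\tau|^2}\le-2\pi\Gamma\ln\Big(1-\frac{g^2t}{\Gamma\Delta}\Big).$$

Letting $\Gamma\to\infty$, we find by monotone convergence that, for every $L$,

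$$\int_{-\infty}^{\infty}dF_0\,\ln\frac1{|\tau|^2}\le\frac{2\pi g^2t}{\Delta}. \tag{7}$$

This use of analyticity is in the spirit of Herman's inequality and of the trace formulas of scattering theory [14]. The right side of (7) grows only linearly in time. We now show that drift would make the integrand grow faster.

The mean displacement per period after $n$ periods is the Hermitian matrix function

$$V_n=\frac{U^{-n}XU^n-X}{n}=\frac1nA_n^{-1}\,i\partial_kA_n=\frac1n\sum_{l=0}^{n-1}U^{-l}V_1U^l . \tag{8}$$

The $V_n$ are uniformly bounded. By the mean ergodic theorem they converge in $L^2$ to a function $V$ satisfying $A(k)^{-1}V(k+\alpha)A(k)=V(k)$. This drift is the "degree" of [15]. For an irrational matching ratio its eigenvalues are constant almost everywhere. Their sum is the $k$-average of ${\rm tr}\,V_1$, which is minus the winding number of $\det A$. That number is zero, because the time evolution deforms $A$ continuously to the identity.

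Suppose the ratio is irrational and $V\ne0$. Then $V$ has an eigenvalue $v>0$. A measurable choice of unit eigenvectors $\hat u(k)$ defines a state $u$ whose lattice translates are orthonormal. The operators $U^{-n}XU^n/n=X/n+V_n$ converge strongly to $V$ on the domain of $X$, and hence in the strong resolvent sense [16]. The distribution of $X/n$ in the state $U^nu$ therefore concentrates at $v$, while in the state $u$ it concentrates at $0$. By (3), there are numbers $\eta_n\to0$ such that the translates $u_l=S^{-l}u$ obey

$$\|(1-\Pi)u_l\|\le\eta_n,\qquad\|\Pi U^nu_l\|\le\eta_n\qquad(vn/3\le l\le2vn/3).$$

Consider $R=\Pi U_L^n\Pi+1-\Pi$. It is a contraction, it equals the identity outside the box, and $|\det R|=|\tau|$ at $t=nT$. Since $U_L\to U$ strongly, $\limsup_L\|Ru_l\|\le3\eta_n$. Complete the $u_l$ to an orthonormal basis of the finite dimensional space spanned by them and the box. Hadamard's inequality in this basis gives, for large $n$,

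$$\limsup_{L\to\infty}|\tau|\le(3\eta_n)^{vn/3-1}. \tag{9}$$

Thus $\liminf_n\liminf_L\,n^{-1}\ln|\tau|^{-2}$ is infinite at every such $F_0$. But by (7) and two applications of Fatou's lemma, this quantity is integrable over $F_0$. It follows that *$V=0$ for almost every $F_0$.*

From now on we fix an $F_0$ with $V=0$ and with $|\sin(n\alpha/2)|\ge c/n^2$ for some $c>0$ and all $n\ge1$. Almost every $F_0$ has both properties. For $|y|<h_0$ define the Lyapunov exponent

$$\gamma(y)=\inf_{n\ge1}\frac1n\int_0^{2\pi}\frac{dk}{2\pi}\ln\|A_n(k+iy)\| . \tag{10}$$

We use the quantization theorem of Avila, Jitomirskaya and Sadel [17]. For analytic invertible $A$ and irrational $\alpha/2\pi$, the function $\gamma$ is convex, and its right derivative at each point is a fraction with denominator at most $N$.

By (8), $A_n(k+iy)=A_n(k)[1+ynV_n(k)+O(y^2)]$ at fixed $n$. Hence $\limsup_{y\to0}\gamma(y)/|y|$ is at most the $k$-average of $\|V_n\|$, which tends to zero with $n$. The convex function $\gamma$ thus has $\gamma(0)=\gamma'(0)=0$. Its slopes are discrete, so it vanishes near the origin. (The relation between drift and slope is due to Hou, Pan and Zhou [12].) Let $(-h,h)$, with $0<h\le h_0$, be the largest symmetric interval on which $\gamma=0$.

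Over an irrational rotation the exponent bounds the growth uniformly in $k$ [18]. That is, $\|A_n(k\pm iy)\|\le Ce^{\eta n}$ for any $0<y<h$ and $\eta>0$. The matrices $A_n(k\pm iy)$ represent $e^{\pm yX}A_ne^{\mp yX}$, and fractions of a period contribute bounded factors by (2). Therefore

$$\|\langle m|U(t,s)|m'\rangle\|\le Ce^{\eta(t-s)/T-y|m-m'|}\qquad(t\ge s). \tag{11}$$

This still permits slow spreading without limit. To exclude it, we compare $U$ with the box. Duhamel's formula reads

$$[U(t,0)-U_L(t)]J=-i\int_0^tds\;U(t,s)(1-J)K(s)U_L(s)J .$$

Let $P_m$ project on a cell $m$ of the box, so that $P_mU_L(t)(1-J)=0$. We bound $P_mU(t,s)(1-J)$ by (11), and absorb the length of the time integral into the arbitrary $\eta$. The result is

$$\|P_m(U^n-U_L^n)\|\le Ce^{\eta n-y(L-|m|)} . \tag{12}$$

The left side is also at most $2$, so its sum over the box is at most $Cn$ for $n\ge1$. By (3), $\langle m|U^n|m\rangle=e^{imn\alpha}\langle0|U^n|0\rangle$. Summing this geometric series, we find that the $M=N(2L+1)$ eigenvalues $\lambda_a$ of $U_L$ in the box satisfy

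$$\Big|\sum_a\lambda_a^n\Big|\le\frac{N}{|\sin(n\alpha/2)|}+Cn\le Cn^2, \tag{13}$$

uniformly in $L$.

These bounds control the characteristic polynomial $\chi(z)=\prod_a(1-z\bar\lambda_a)$. Let $|z|=1$, $\delta=L^{-1/3}$, $\rho=1-\delta$ and $r_a=|z-\lambda_a|$, so that $|\lambda_a-\rho z|^2=\delta^2+\rho r_a^2$. Expanding the logarithm and the Poisson kernel in powers of $\rho$ and using (13), we get

$$\big|\ln|\chi(\rho z)|\big|\le C\delta^{-2},\qquad \sum_a\frac{1-\rho^2}{\delta^2+\rho r_a^2}\le M+C\delta^{-3}\le CL .$$

With $s_a=\delta^2/r_a^2$, the second inequality implies $\sum_as_a/(1+s_a)\le CL^{2/3}$. Comparing the two products factor by factor gives

$$|\chi(\rho z)|^2\prod_a(1+s_a)^{-1}\le|\chi(z)|^2\le\rho^{-M}|\chi(\rho z)|^2 .$$

Finally, $\ln(1+s)\le[1+\ln(1+s)]\,s/(1+s)$. Thus on the unit circle, for large $L$,

$$|\chi(z)|\le e^{CL^{2/3}},\qquad\text{and}\qquad|\chi(z)|\ge e^{-CL^{2/3}\ln L}\quad\text{if all }r_a\ge L^{-6}. \tag{14}$$

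In particular, every coefficient of $\chi$ is at most $e^{CL^{2/3}}$ in modulus.

Now let $\psi$ be a polynomially bounded solution of $U\psi=z\psi$ with $|z|=1$. Choose $0<\kappa<y<h$, and put $\sigma=(y-\kappa)/3$, $\eta=\sigma/(6N)$ and

$$w(m)=\sup_{m'}e^{-\kappa|m'-m|}\,\|\psi(m')\| .$$

The Cayley–Hamilton theorem gives $P_0\chi(U_L)=0$, so that

$$\chi(z)\psi(0)=P_0[\chi(U)-\chi(U_L)]\psi .$$

Only powers $n\le M\le3NL$ occur on the right. For these, (11) and (12) yield

$$\|\langle0|U^n-U_L^n|m\rangle\|\le Ce^{\sigma L/2-y\max(L,|m|)}\le Ce^{-3\sigma L/2}\,e^{-(\kappa+\sigma)|m|}.$$

Summing over $m$ and over the coefficients of $\chi$, we find $|\chi(z)|\,\|\psi(0)\|\le e^{-\sigma L}w(0)$ once $L$ exceeds a threshold independent of $\psi$ and $z$. The same applies to $S^{-m}\psi$, whose eigenvalue is $ze^{-im\alpha}$. Hence, for every $m$,

$$|\chi(ze^{-im\alpha})|\;\|\psi(m)\|\le e^{-\sigma L}\,w(m). \tag{15}$$

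A solution can therefore peak only where a translated box is in resonance with it. As in the method of Bourgain and Goldstein [19], we remove double resonances by discarding a null set of frequencies.

The phases of the $\lambda_a$ can be chosen analytic in $\alpha$ [16]. Since $K$ does not depend on $F_0$, their derivatives are bounded by $\|\partial_\alpha U_L\|\le\|xJ\|\le L+1$. For $|m|\ge5L$ and $L\ge4$, the phase of $\lambda_a\bar\lambda_be^{-im\alpha}$ is then monotone in $\alpha$, with speed between $|m|/2$ and $3|m|/2$. As $\alpha$ covers an interval of length $2\pi$, this phase passes $O(|m|)$ multiples of $2\pi$. Consequently the condition

$$|\lambda_a-e^{im\alpha}\lambda_b|\ge2L^{-6} \tag{16}$$

fails on a set of measure $O(L^{-6})$ in that interval. The union over all $a$, $b$ and $5L\le|m|\le L^2$ has measure $O(L^{-2})$, which is summable. By the Borel–Cantelli lemma, almost every $F_0$ satisfies (16) for all these indices and all large $L$. This is our last restriction on $F_0$.

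Take $\psi\neq0$, translated so that $\psi(0)\ne0$. For large $L$, (15) at $m=0$ and (14) force $z$ to lie within $L^{-6}$ of some $\lambda_a$. By (16), $ze^{-im\alpha}$ is then at least $L^{-6}$ from every $\lambda_b$ when $5L\le|m|\le L^2$. Using (14) and (15) again, we get $\|\psi(m)\|\le w(m)/2$ for these $m$.

Given a distant cell $m_0$, choose $L=\lfloor|m_0|^{2/3}\rfloor$. Since $w(m)\le e^{\kappa|m-m_0|}w(m_0)$, the cells with $5L\le|m|\le L^2$ contribute at most $w(m_0)/2$ to the supremum defining $w(m_0)$. That supremum is therefore set by the cells with $|m|<5L$ or $|m|>L^2$. The polynomial bound on $\psi$ then gives

$$\|\psi(m_0)\|\le w(m_0)\le\exp\big[-\kappa|m_0|+O(|m_0|^{2/3})\big].$$

Every polynomially bounded solution thus decays at every rate below $h$.

Completeness follows from the expansion in generalized eigenfunctions [20]. Let $\mathcal P$ be the spectral resolution of $U$, and put $\mu=\sum_m(1+m^2)^{-1}{\rm tr}\langle m|\mathcal P|m\rangle$. For $\mu$-almost every $z$, the columns of $d\langle m|\mathcal P|m'\rangle/d\mu$ are polynomially bounded solutions, not all zero. Each such $z$ is a true eigenvalue by what we have shown, so the spectrum is pure point.

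By (3), $S$ carries the eigenspace of $z$ onto that of $ze^{i\alpha}$, and the numbers $ze^{im\alpha}$ are all distinct. Choose one eigenspace from each such family and an orthonormal basis in it, and call the resulting vectors $\psi_j$. The $S^m\psi_j$ then form an orthonormal basis of the whole space. The number of the $\psi_j$ is $\sum_{j,m}\|P_0S^m\psi_j\|^2={\rm tr}\,P_0=N$. We have proved our main result.

*For every system obeying (1) and (2), with any period and any AC field, and for Lebesgue almost every $F_0$, the number $h$ is positive and the quasienergies form exactly $N$ ladders,*

$$\epsilon_{jmn}=\epsilon_j-mF_0+n\Omega\qquad(j=1,\dots,N;\ \ m,n={\rm integers}). \tag{17}$$

*The corresponding states $S^m\psi_j$ are a complete orthonormal set, and $\|\psi_j(m)\|\le Ce^{-\kappa|m|}$ for every $\kappa<h$.*

Expanding the propagator in this basis, we see that for every $\kappa<h$,

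$$\sup_t\|\langle m|U(t,0)|m'\rangle\|\le Ce^{-\kappa|m-m'|}. \tag{18}$$

An electron started in one cell therefore keeps all moments of its position bounded for all time.

The rate $h$ cannot be improved when $h<h_0$. Let $B(k)$ be the matrix with columns $\hat\psi_j(k)$, and let $Z={\rm diag}(e^{-i\epsilon_jT})$. Orthonormality of the translates makes $B(k)$ unitary for real $k$, and the eigenvalue equation becomes

$$A(k)=B(k+\alpha)\,Z\,B(k)^{-1}. \tag{19}$$

If all the $\psi_j$ decayed at a rate above $h$, then $B(k)$ and $B(k)^{-1}=B(\bar k)^\dagger$ would be analytic in a wider strip. The $A_n$ would be bounded there uniformly in $n$, and $\gamma$ would vanish beyond $\pm h$, contrary to the definition of $h$.

We now return to the fractional ladders (5). Fix $\alpha$ as in the main result, and let $\alpha'=2\pi p/q$ be close to it. Given $y<h$ and $\eta>0$, there is an $n_0$ with $\sup_k\|A_{n_0}(k\pm iy)\|<e^{\eta n_0}$. By continuity this also holds for all $\alpha'$ near $\alpha$. Cutting (4) into blocks of length $n_0$ gives $\|A_q(k\pm iy)\|\le Ce^{\eta q}$ at $\alpha'$, with $C$ independent of $p/q$.

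At $\alpha'$ we have $A_q(k+\alpha')=A(k)A_q(k)A(k)^{-1}$. The coefficients of the characteristic polynomial of $A_q(k)$ therefore contain only the harmonics $e^{ilqk}$, as in Chambers' relation [21] and its use in [17]. They are bounded by $Ce^{N\eta q}$ on the lines ${\rm Im}\,k=\pm y$, so they vary by at most $Ce^{(N\eta-y)q}$ along the real axis. Any eigenvalue $\zeta$ of $A_q(k)$ then obeys $|\det[\zeta-A_q(0)]|\le Ce^{(N\eta-y)q}$. It must lie within the $N$th root of this bound from an eigenvalue of $A_q(0)$.

The positions follow from (19). Conjugation by $B$ turns the one-period propagator at $\alpha'$ into $e^{i\alpha'X}[Z+O(|\alpha'-\alpha|)]$, and the spectra of two unitary operators differ by at most the norm of their difference. This gives our second result.

*For almost every $\alpha$ and each $\kappa<h$ there is a neighborhood of $\alpha/2\pi$ in which, at every rational $p/q$, all $Nq$ subbands of (5) in a quasienergy zone satisfy*

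$${\rm width}\le Ce^{-\kappa q/N}. \tag{20}$$

*They lie within $C|\alpha-2\pi p/q|$ of the set of levels $\epsilon_j+n\Omega/q$. The constants do not depend on $p/q$.*

Along the continued fraction approximants of $\alpha/2\pi$, the error in position is $O(q^{-2})$, which is small compared with the spacing $\Omega/q$. The same $N$ numbers $\epsilon_j$ thus locate this whole sequence of fractional ladders. For one band $h=h_0$, and (20) reproduces, at any smaller rate, the factor $e^{-h_0q}$ in the bandwidth found in [5].

The result also applies to a problem with no crystal in it. Let $\mathcal H(\theta_1,\theta_2)$ be any analytic Hermitian $N\times N$ matrix, periodic in both angles. Take $\xi_j=0$, $F_1=0$ and $H_0(k,t)=\mathcal H(k,\Omega t)$. Then $W=e^{-iF_0tX}U(t,0)$ solves $i\dot W=\mathcal H(k+F_0t,\Omega t)W$, which describes an $N$-level system driven at the two frequencies $F_0$ and $\Omega$. For every $\Omega$ and almost every $F_0$, our result gives

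$$W(t)=G(k+F_0t,\Omega t)\;{\rm diag}(e^{-i\epsilon_jt})\;G(k,0)^{-1}. \tag{21}$$

Here $G$ is unitary and periodic in both angles, its columns being the Fourier transforms of $e^{i\epsilon_jt}U(t,0)\psi_j$. Floquet's theorem therefore extends to two frequencies, at any driving strength, for almost every frequency pair.

The work done by the first drive is the expectation of $F_0W^{-1}i\partial_kW$, which is bounded in time by (21). For almost every $F_0$, the topological frequency conversion of Martin, Refael and Halperin [22] can thus only be a transient, however slow the drives. Crowley, Martin and Chandran [13] argued that such pumping is unstable to generic changes of the Hamiltonian. We see that for every fixed $\mathcal H$, a change of one frequency is enough. Their counterdiabatic models do pump forever at a chosen frequency pair, such as one in the golden ratio. Hence "almost every" cannot be replaced by a Diophantine condition valid for all systems (1).

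The ladders can be probed by optical absorption in the arrangement proposed in [5]. Apply the main result to a group of valence minibands and to a group of conduction minibands. To first order in a weak probe, absorption occurs at the frequencies

$$\omega=\epsilon_j^{c}-\epsilon_{j'}^{v}-mF_0+n\Omega .$$

The optical matrix element joins states centered $m$ cells apart, so for a short range coupling the line strengths fall exponentially with $|m|$. Zener tunneling within each group shifts the lines and redistributes their strengths, but for almost every $F_0$ it does not broaden them.

In conclusion, Stark localization in DC–AC fields does not depend on the single-band approximation. For almost every DC field, $N$ arbitrarily coupled bands give $N$ complete ladders of localized states, and the neighboring fractional ladders remain exponentially narrow.

Our treatment is limited to one dimension and finitely many bands, and it neglects scattering. It does not identify the exceptional fields. Nor does it give a lower bound on $h$, so the localization length may be very large under slow driving.
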